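\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\abar}{\bar{a}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[A short proof of gradient regularity for mixed problems]
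{A short proof of interior $C^{1,\alpha}$ regularity for mixed
local-nonlocal $(p,q)$-energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gradient regularity, mixed local-nonlocal operators,
doubling of variables, divergence form}
\subjclass[2020]{35B65, 35J92, 35R09}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biswas and Topp that minimizers
of the energy associated with $-\Delta_p u+(-\Delta_q)^s u=f$ are locally
$C^{1,\alpha}$ when $1<p\leq sq$ and $f$ is bounded. One application of
the second derivative test to classical approximate solutions gives
$u\in C^{0,s}$. With this much regularity, the nonlocal term is the
divergence of a H\"older continuous vector field plus a bounded function,
and the classical theory of the $p$-Laplacian applies. The proof needs no
viscosity solutions, no iteration of H\"older exponents and no boundary
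regularity. It covers locally bounded weak solutions for all
$p,q\in(1,\infty)$ and $s\in(0,1)$, without division into cases.
\end{abstract}

\maketitle

\section{Introduction}

When a local and a nonlocal diffusion act together, a basic question is
which of the two determines the regularity of solutions. For the linear
operator $-\Delta+(-\Delta)^s$ the local part has the higher order; see
Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV} for its regularity
theory. For $-\Delta_p+(-\Delta_q)^s$ the comparison is less clear,
because the two parts may also have different homogeneities.

For $p=q$, H\"older continuity was proved by Garain and Kinnunen
\cite{GK22}, and higher H\"older regularity by Garain and Lindgren
\cite{GL23}. De Filippis and Mingione \cite{DFM} obtained H\"older
continuity of the gradient when $sq<p$, by treating the nonlocal term as
a perturbation. Boundary estimates and results for systems in this regime
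can be found in \cite{AC25} and \cite{AB26}. When $p\leq sq$, the local
energy no longer controls the nonlocal one. In this range Ding, Fang and
Zhang \cite{DFZ} proved that minimizers are locally bounded and H\"older
continuous, and Biswas and Topp \cite{BT} proved that they are locally
$C^{1,\alpha}$.

This article gives a simpler proof of the last result. Given a bounded
domain $\Omega\subset\Rn$, $f\in L^\infty(\Omega)$, $p,q\in(1,\infty)$
and $s\in(0,1)$, put
\begin{equation}\label{Func}
\mathcal{E}(w,\Omega)=\int_\Omega\Bigl(\frac1p|\grad w|^p-fw\Bigr)\dx
+\frac1{2q}\iint_{C_\Omega}\frac{|w(x)-w(y)|^q}{|x-y|^{n+sq}}\dx\dy,
\end{equation}
with $C_\Omega=(\Rn\times\Rn)\setminus(\Omega^c\times\Omega^c)$. By a
minimizer we mean a function $u:\Rn\to\R$ of finite energy, belonging to
$W^{1,p}(\Omega)$, whose energy is least among the functions that agree
with it outside $\Omega$. Only perturbations with compact support in
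$\Omega$ will be used.

\subsection{Precise setting and result}
Write $J_q(t)=|t|^{q-2}t$ and $\mathrm{d}\mu=|z|^{-n-sq}\dz$. Let
$L^m_{sq}(\Rn)$ be the space of measurable $v$ with
$\int_{\Rn}|v(y)|^m(1+|y|^{n+sq})^{-1}\dy<\infty$. We call
$u\in W^{1,p}_{\rm loc}(\Omega)\cap W^{s,q}_{\rm loc}(\Omega)\cap
L^{q-1}_{sq}(\Rn)$ a \emph{weak solution} if
\begin{equation}\label{weak}
\int_\Omega|\grad u|^{p-2}\grad u\cdot\grad w\dx
+\frac12\int_{\Rn}\!\int_{\Rn}J_q(u(x+z)-u(x))\,(w(x+z)-w(x))\dmu\dx
=\int_\Omega fw\dx
\end{equation}
for every \emph{test function} $w$, that is, every
$w\in W^{1,p}(\Rn)\cap W^{s,q}(\Rn)$ with compact support in $\Omega$.

A minimizer $u$ belongs to $L^q_{sq}(\Rn)\subset L^{q-1}_{sq}(\Rn)$, as
one sees by fixing an $x\in\Omega$ for which the $y$-integral in
\eqref{Func} is finite. Hence it also belongs to $W^{s,q}(\Omega)$.
Differentiating $\mathcal{E}(u+tw,\Omega)$ at $t=0$ shows that it is a
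weak solution. We borrow one fact about mixed problems, from
\cite[Theorems~1--3]{DFZ}.

\begin{thm}[Ding, Fang and Zhang]\label{T-bdd}
If $1<p\leq sq$, every minimizer of \eqref{Func} is locally bounded in
$\Omega$.
\end{thm}

The result we prove is the following. Its statement for minimizers is
\cite[Theorem~1.2]{BT}.

\begin{thm}\label{T-main}
Let $u$ be a minimizer of \eqref{Func} with $1<p\leq sq$ or, more
generally, a locally bounded weak solution with arbitrary
$p,q\in(1,\infty)$ and $s\in(0,1)$. Then
$u\in C^{1,\alpha}_{\rm loc}(\Omega)$ with
$\alpha=\alpha(n,p,q,s)\in(0,1)$, and
$$\norm{u}_{C^{1,\alpha}(\Omega_0)}\leq
c\bigl(\data,\dist(\Omega_0,\partial\Omega)\bigr)
\quad\text{for every }\Omega_0\Subset\Omega.$$
\end{thm}

As in \cite{BT}, the domain $\Omega$ is regarded as fixed and
$$\data=\bigl(n,p,q,s,\norm{u}_{L^\infty(\Omega)},
\norm{u}_{L^{q-1}_{sq}(\Rn)},\norm{f}_{L^\infty(\Omega)}\bigr).$$
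The proof uses the supremum of $|u|$ only on a compact neighbourhood of
$\Omega_0$. The domain enters the constants implicitly only through
$\sup_\Omega|x|$, because the weight in the tail norm is centred at the
origin.

Let us compare the two proofs. The argument of \cite{BT} starts from the
H\"older continuity proved in \cite{DFZ} and shows that weak solutions
satisfy the equation in the viscosity sense. It reaches every H\"older
exponent below $1$ by repeated use of a nonlocal Jensen--Ishii lemma,
separately for $q>2$ and $q\leq2$. It then proves a boundary estimate for
$p$-harmonic functions, which makes $p$-harmonic replacements admissible
in the comparison scheme of \cite{DFM}. We replace these steps by three
observations.
\begin{enumerate}
\item If the jumps shorter than $\eps$ are removed from the energy, the
minimizers become $C^2$ away from their critical points. The doubling of
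variables is then a calculus argument, and continuity of $u$ need not be
known beforehand.
\item The exponent $s$ can be reached in one step. The maximality of the
doubling function already bounds all the increments that occur in the
nonlocal term. The positive contribution comes from adding two
consecutive increments and using $2^s<2$.
\item The exponent $s$ is enough. For $u\in C^{0,s}$, the short-range
part of $(-\Delta_q)^su$ equals $-\Div G$ for an explicit H\"older
continuous field $G$. Thus $u$ solves a local equation whose regularity
theory is classical.
\end{enumerate}
Besides Theorem~\ref{T-bdd}, we quote only the classical interior
regularity for the $p$-Laplacian, stated in Theorem~\ref{T-local}. No
H\"older or gradient estimate for a nonlocal equation is used. In
particular, the proof is independent of the recent $C^{1,\alpha}$ theory
for fractional $q$-harmonic functions \cite{GJS,LOS}.

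Several ingredients come from earlier work. The doubling method is due to
Ishii and Lions \cite{IL90}; see \cite{BCI11} for nonlocal equations. We
treat the local term by the analytic form of the reflection coupling of
Lindvall and Rogers \cite{LR86}, for which see \cite{PP13}. Splitting the
nonlocal term into a favourable set, a small ball and a remainder follows
\cite{BT25,BT}, and the cancellation on the small ball is that of
\cite{KKL19}. Working with a regularized equation is a familiar device,
used for the fractional $q$-Laplacian in \cite{GJS}. The formula for $G$
is the one by which mechanics turns pair forces into a stress; see Noll
\cite{Noll} and Lehoucq and Silling \cite{LS08}.

\begin{rem}
Two comments on the scope of the argument are in order.
\begin{itemize}
\item[(i)] For locally bounded weak solutions, we use only that the
density of $\mu$ is even and comparable to $|z|^{-n-sq}$.
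\item[(ii)] We do not reprove the boundary estimate for $p$-harmonic
functions in \cite[Section~4]{BT}, which is of independent interest.
\end{itemize}
\end{rem}

Section~\ref{S-approx} constructs the approximate solutions.
Section~\ref{S-holder} contains the $C^{0,s}$ estimate, and
Section~\ref{S-alpha} completes the proof of Theorem~\ref{T-main}.

The letter $\kappa$ stands for a positive constant, not always the same,
that depends only on $n,p,q,s$ and on the numbers $R,M$ fixed in
Section~\ref{S-approx}.

\section{Approximate solutions and preliminaries}\label{S-approx}

We first state what we need about local equations.

\begin{thm}\label{T-local}
Let $\sigma\in(0,1)$, $G\in C^{0,\sigma}(B_\varrho;\Rn)$ and
$h\in L^\infty(B_\varrho)$. Let
$v\in W^{1,p}(B_\varrho)\cap L^\infty(B_\varrho)$ be a weak solution of
$$-\Div\bigl(|\grad v|^{p-2}\grad v+G\bigr)=h\quad\text{in }B_\varrho.$$
\begin{itemize}
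\item[(i)] We have $v\in C^{1,\alpha}_{\rm loc}(B_\varrho)$ with
$\alpha=\alpha(n,p,\sigma)\in(0,1)$. The norm
$\norm{v}_{C^{1,\alpha}(B_{\varrho/2})}$ is bounded in terms of
$n,p,\sigma,\varrho$ and upper bounds for $\norm{v}_\infty$,
$\norm{G}_{C^{0,\sigma}}$ and $\norm{h}_\infty$.
\item[(ii)] If $G=0$ and $h$ is H\"older continuous near a point where
$\grad v\neq0$, then $v$ is $C^2$ near that point.
\end{itemize}
\end{thm}

Part (i) is Lieberman's theorem \cite[Theorem~1.7]{Lie91} for the field
$|\xi|^{p-2}\xi+G(x)$; see also \cite{WY25}. For $n=1$ it follows by
integration. The exponent does not depend on the three norms, since
dividing $v$ by a large constant makes them at most $1$. Part (ii) is
Schauder theory. Near the point in question the equation is uniformly
elliptic, so difference quotients give $v\in W^{2,2}$ there. By (i), $v$
is then a strong solution of a linear equation with H\"older continuous
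coefficients and right-hand side, and \cite[Theorem~9.19]{GT} applies.

Set $\nu=\min\{q-1,1-s\}$. For real $t_1,t_2$, not both zero, we have the
elementary inequalities
\begin{equation}\label{J}
|J_q(t_1)-J_q(t_2)|\leq\kappa(|t_1|+|t_2|)^{q-2}|t_1-t_2|
\leq\kappa(|t_1|+|t_2|)^{q-1-\nu}|t_1-t_2|^\nu.
\end{equation}
Note that $q-1-\nu\geq0$.

From now on $u$ is a locally bounded weak solution. Fix $x_0\in\Omega$,
write $B_\varrho=B_\varrho(x_0)$, and fix $R\in(0,1]$ with
$B_{6R}\Subset\Omega$. We absorb the long jumps into the source by
setting
$$g(x)=f(x)-\int_{|z|\geq R}J_q(u(x)-u(x+z))\dmu,\qquad x\in B_{5R}.$$
The ratio $(1+|y|)/|x-y|$ is bounded for $x\in\Omega$ and $|x-y|\geq R$,
so $g$ is bounded. Fix
\begin{equation}\label{M}
M\geq1+\norm{u}_{L^\infty(B_{6R})}+\norm{g}_{L^\infty(B_{5R})}.
\end{equation}
If $u\in L^\infty(\Omega)$, then $M$ can be chosen in terms of $\data$
and $R$. By the symmetry of $\mu$, \eqref{weak} becomes
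\begin{equation}\label{weakR}
\int|\grad u|^{p-2}\grad u\cdot\grad w\dx
+\frac12\int_{\Rn}\!\int_{|z|<R}J_q(u(x+z)-u(x))\,(w(x+z)-w(x))\dmu\dx
=\int gw\dx
\end{equation}
for all test functions $w$ that vanish outside $B_{5R}$.

Next we remove the short jumps. For $0<\eps<R$, let
$$\sL_\eps v(x)=\int_{\eps<|z|<R}J_q(v(x)-v(x+z))\dmu.$$
To keep the approximations bounded, we fix a smooth $T:\R\to\R$ with
$0\leq T'\leq1$, $T(t)=t$ for $|t|\leq M-1$, and $T'(t)=0$ for
$|t|\geq M$.

\begin{lem}\label{L-approx}
There are functions $v_\eps:B_{6R}\to[-M,M]$, $0<\eps<R$, with the
following properties.
\begin{itemize}
\item[(i)] $v_\eps\in C^1(B_{5R})$. On $B_{4R}\cap\{\grad v_\eps\neq0\}$
it is $C^2$ and satisfies $|-\Delta_pv_\eps+\sL_\eps v_\eps|\leq M$.
\item[(ii)] $T(v_\eps)\to u$ almost everywhere in $B_{6R}$, along a
sequence $\eps\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathbb{X}$ be the set of $v\in L^\infty(B_{6R})$ such that
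$v-u\in W^{1,p}_0(B_{5R})$ and $v=u$ outside $B_{5R}$. For
$0\leq\eps<R$, put
$$\cF_\eps(v)=\frac1p\int_{B_{5R}}|\grad v|^p\dx
+\frac1{2q}\int_{B_{6R}}\!\int_{B_{6R}}1_{\{\eps<|x-y|<R\}}
\frac{|v(x)-v(y)|^q}{|x-y|^{n+sq}}\dx\dy.$$
Composing $v$ with a $1$-Lipschitz function does not increase
$\cF_\eps$. Choose smooth $g_\eps$ with $|g_\eps|\leq M$ and
$g_\eps\to g$ a.e.\ in $B_{5R}$. For $\eps>0$ we minimize
$$v\mapsto\cF_\eps(v)-\int_{B_{5R}}g_\eps T(v)\dx
\quad\text{over }\mathbb{X}.$$
Truncation at $\pm M$ preserves $\mathbb{X}$ and leaves $T(v)$ unchanged.
So there is a minimizing sequence bounded by $M$, and the direct method
gives a minimizer $v_\eps$ with $|v_\eps|\leq M$. It solves
$$-\Delta_pv_\eps=g_\eps T'(v_\eps)-\sL_\eps v_\eps
\quad\text{weakly in }B_{5R}.$$
The right-hand side is bounded, because $\sL_\eps$ has a bounded kernel.
Hence $v_\eps\in C^1(B_{5R})$ by Theorem~\ref{T-local}(i). By \eqref{J},
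the right-hand side is then locally H\"older continuous in $B_{4R}$, and
Theorem~\ref{T-local}(ii) gives (i).

For (ii), let $u_\eps=T(v_\eps)$. Since $T(u)=u$ in $B_{6R}$, we have
$u_\eps\in\mathbb{X}$, and minimality gives
$$\cF_\eps(u_\eps)-\int_{B_{5R}}g_\eps u_\eps\dx
\leq\cF_\eps(v_\eps)-\int_{B_{5R}}g_\eps T(v_\eps)\dx
\leq\cF_0(u)-\int_{B_{5R}}g_\eps u\dx.$$
As $|u_\eps|\leq M$, the $u_\eps$ are bounded in $W^{1,p}(B_{5R})$. Along
a sequence $\eps\to0$ they converge, weakly and a.e., to some
$\tilde u\in\mathbb{X}$. Lower semicontinuity and Fatou's lemma yield
\begin{equation}\label{limit}
\cF_0(\tilde u)\leq\cF_0(u)+\int_{B_{5R}}g(\tilde u-u)\dx<\infty.
\end{equation}
Thus $w=\tilde u-u$, extended by zero, is a test function. Indeed, in its
$W^{s,q}$ seminorm the pairs with $|x-y|<R$ are controlled by
$\cF_0(u)+\cF_0(\tilde u)$, and the other pairs by $\norm{w}_{L^q}$. Now
\eqref{weakR} and the convexity of the two integrands give the reverse of
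the first inequality in \eqref{limit}. Since $|\xi|^p$ is strictly
convex, that reverse inequality is strict unless $\grad w=0$ a.e. Hence
$\tilde u=u$.
\end{proof}

\section{Local $C^{0,s}$ regularity}\label{S-holder}

This section is devoted to the following estimate.

\begin{thm}\label{T-holder}
There is $L=L(n,p,q,s,R,M)$ such that, after modification of $u$ on a
null set,
$$|u(x)-u(y)|\leq L|x-y|^s\quad\text{for all }x,y\in B_{2R}.$$
\end{thm}

Let $v=v_\eps$ be given by Lemma~\ref{L-approx}. Fix $x_1\in B_{2R}$, and
let $K=\overline{B_{3R}(x_1)}\subset B_{5R}$. On $K\times K$ consider
$$\Phi(x,y)=|v(x)-v(y)|-L|x-y|^s-\psi(x),\qquad
\psi(x)=2MR^{-2}|x-x_1|^2,$$
where $L(R/4)^s\geq2M$. We will show that $\Phi\leq L\eps^s$ for large
$L$. Here and below, ``large'' means larger than a constant that depends
only on $n,p,q,s,R,M$.

Suppose instead that $\Phi$ has a maximum greater than $L\eps^s$,
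attained at $(\xbar,\ybar)$. The properties in Lemma~\ref{L-approx}(i)
also hold for $-v$, so we may assume that $v(\xbar)>v(\ybar)$. Set
$$N=v(\xbar)-v(\ybar),\qquad\abar=\xbar-\ybar\neq0,\qquad
r=\max\{|\abar|,\eps\}.$$
From $L|\abar|^s+L\eps^s+\psi(\xbar)<N\leq2M$ we get
\begin{equation}\label{size}
Lr^s\leq N,\qquad r\leq R/4,\qquad|\xbar-x_1|<R.
\end{equation}
In particular $\xbar,\ybar\in B_{4R}$, and $\xbar+z,\ybar+z\in K$
whenever $|z|<R$. The maximality of $(\xbar,\ybar)$ reads
\begin{equation}\label{max}
|v(x)-v(y)|\leq N+L\bigl(|x-y|^s-|\abar|^s\bigr)+\psi(x)-\psi(\xbar)
\quad\text{for }x,y\in K.
\end{equation}
So $v(x)-v(y)-L|x-y|^s-\psi(x)$ has an interior maximum at
$(\xbar,\ybar)$. With $e=\abar/|\abar|$ and
$\lambda=sL|\abar|^{s-1}\geq sL$, the first derivative test gives
\begin{equation}\label{grad}
\grad v(\ybar)=\lambda e,\qquad
\grad v(\xbar)=\lambda e+\grad\psi(\xbar)=:\lambda e',\qquad
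|e'-e|\leq\kappa/L.
\end{equation}
Take $L$ so large that $|e'-e|\leq1/2$. Then neither gradient vanishes,
and Lemma~\ref{L-approx}(i) yields
\begin{equation}\label{AB}
\underbrace{\Delta_pv(\ybar)-\Delta_pv(\xbar)}_{=\mathcal{A}}
+\underbrace{\sL_\eps v(\xbar)-\sL_\eps v(\ybar)}_{=\mathcal{B}}\leq2M.
\end{equation}

\subsection{Estimation of $\mathcal{A}$}
We need only the sign of the local term.

\begin{lem}\label{L-A}
For large $L$ we have $\mathcal{A}\geq0$.
\end{lem}

\begin{proof}
Let $H=I-(2-s)e\otimes e$. By the second derivative test, for all
$\xi,\zeta\in\Rn$,
\begin{equation}\label{hess}
\langle D^2v(\xbar)\xi,\xi\rangle-\langle D^2v(\ybar)\zeta,\zeta\rangle
\leq\frac{\lambda}{|\abar|}\langle H(\xi-\zeta),\xi-\zeta\rangle
+\kappa|\xi|^2.
\end{equation}
The matrix
$$S(b)=|b|^{\frac{p-2}{2}}
\Bigl(I+\bigl(\sqrt{p-1}-1\bigr)\frac{b\otimes b}{|b|^2}\Bigr)$$
depends smoothly on $b\neq0$, and $S(\grad v)^2$ is the coefficient
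matrix of $\Delta_p$. Thus
$\Delta_pv=\sum_i\langle D^2v\,S(\grad v)e_i,S(\grad v)e_i\rangle$ at
$\xbar$ and $\ybar$, for any orthonormal basis $(e_i)$. Take such a basis
with $e_1=e$, and put
$$\xi_i=S(e')e_i\quad(i\geq1),\qquad\zeta_1=-S(e)e_1,\qquad
\zeta_i=S(e)e_i\quad(i\geq2).$$
By \eqref{grad}, $|\xi_1-\zeta_1-2\sqrt{p-1}\,e|\leq\kappa/L$, and
$|\xi_i-\zeta_i|\leq\kappa/L$ for $i\geq2$. We sum \eqref{hess} over the
pairs $(\xi_i,\zeta_i)$ and use $\langle He,e\rangle=s-1$ to find
$$-\lambda^{2-p}\mathcal{A}\leq
\frac{\lambda}{|\abar|}\Bigl(-4(p-1)(1-s)+\frac{\kappa}{L}\Bigr)+\kappa.$$
Since $\lambda/|\abar|\geq sL$, the right-hand side is negative for
large $L$.
\end{proof}

\subsection{Estimation of $\mathcal{B}$}
The nonlocal term produces the contradiction.

\begin{lem}\label{L-B}
There is $c_1=c_1(n,q,s)>0$ such that $\mathcal{B}\geq c_1L^{q-1}$ for
large $L$.
\end{lem}

\begin{proof}
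For $|z|<R$, write $P(z)=v(\xbar)-v(\xbar+z)$ and
$Q(z)=v(\ybar)-v(\ybar+z)$. Then
$$\mathcal{B}=\int_{\eps<|z|<R}\bigl(J_q(P)-J_q(Q)\bigr)\dmu.$$
Applying \eqref{max} to the pairs $(\xbar+z,\ybar+z)$, $(\xbar,\xbar+z)$
and $(\xbar,\ybar+z)$, we obtain
\begin{equation}\label{PQ}
Q-P\leq\kappa|z|,\qquad|P|,|Q|\leq2N+L|z|^s.
\end{equation}
Let $c_0=(2-2^s)/4$, and let $\theta\in(0,1/2)$ be chosen later. We write
$\mathcal{B}=I_1+I_2+I_3$, where $I_j$ is the integral over $E_j$,
$$E_1=\{r<|z|<4r:\ P-Q\geq c_0N\},\qquad E_2=\{\eps<|z|<\theta r\},$$
and $E_3$ is the rest of $\{\eps<|z|<R\}$. The constants $\kappa$ below
do not depend on $\theta$.

\smallskip
\noindent\emph{Estimate of $I_1$.}
Let $2r<|z|<3r$, so that $r<|z+\abar|<4r\leq R$. Because
$\ybar+\abar=\xbar$, the following sum telescopes:
$$(P-Q)(z)+(P-Q)(z+\abar)=2N-\bigl[v(\xbar+z+\abar)-v(\ybar+z)\bigr].$$
The two points in the bracket are at distance $2|\abar|$. By \eqref{max}
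and \eqref{size}, the bracket is at most
$$N+(2^s-1)L|\abar|^s+\kappa r\leq(2^s+\kappa/L)N.$$
For large $L$ the sum is therefore at least $2c_0N$, so $z$ or $z+\abar$
lies in $E_1$. Thus $E_1$ and $E_1-\abar$ cover the annulus
$\{2r<|z|<3r\}$, and $E_1$ has at least half of its volume. On $E_1$ we
have $|P|,|Q|\leq6N$ by \eqref{PQ} and \eqref{size}. Hence, on $E_1$,
$$J_q(P)-J_q(Q)\geq N^{q-1}
\min\bigl\{J_q(t_1)-J_q(t_2):|t_1|,|t_2|\leq6,\ t_1-t_2\geq c_0\bigr\}.$$
The minimum is positive. So there is $c_1=c_1(n,q,s)>0$ with
$$I_1\geq3c_1N^{q-1}r^{-sq}.$$

\noindent\emph{Estimate of $I_2$.}
We may assume that $E_2$ is not empty. Then $r=|\abar|$ and
$\lambda r=sLr^s\leq N$. We apply \eqref{max} to $(\xbar+z,\ybar)$ and
$(\xbar,\ybar+z)$ and expand the right-hand side by Taylor's formula.
This gives
$$-P\leq\lambda\bigl(e'\cdot z+\kappa|z|^2/r\bigr),\qquad
Q\leq\lambda\bigl(-e\cdot z+\kappa|z|^2/r\bigr)\quad\text{on }E_2.$$
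Let $b\in\{e',-e\}$. The odd function $J_q(b\cdot z)$ has integral zero
over $E_2$. For $z=t\omega\in E_2$ with $|\omega|=1$, the first
inequality in \eqref{J} gives
$$\bigl|J_q(b\cdot z+\kappa|z|^2/r)-J_q(b\cdot z)\bigr|
\leq\kappa\bigl(1+|b\cdot\omega|^{q-2}\bigr)\frac{t^q}{r}.$$
Since $q-2>-1$ and $1/2\leq|b|\leq3/2$, the integral of
$|b\cdot\omega|^{q-2}$ over the unit sphere is at most $\kappa$. As $J_q$
is increasing, we conclude that
$$-I_2=\int_{E_2}\bigl(J_q(-P)+J_q(Q)\bigr)\dmu
\leq\kappa\frac{\lambda^{q-1}}{r}\int_0^{\theta r}t^{q-sq-1}\dt
\leq\kappa\,\theta^{q(1-s)}N^{q-1}r^{-sq}.$$

\noindent\emph{Estimate of $I_3$.}
On $E_3$ we have $\theta r\leq|z|\leq1$. Put
$\Lambda(z)=3N(\theta r)^{-s}|z|^s$. By \eqref{size},
$\Lambda\geq2N+L|z|^s$ on $E_3$, so \eqref{PQ} gives
$|P|,|Q|\leq\Lambda$ and $Q-P\leq\kappa\Lambda/L$. The integrand is
nonnegative where $P\geq Q$. Elsewhere it is at least
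$-\kappa L^{-\nu}\Lambda^{q-1}$, by \eqref{J}. Since $s(q-1)<sq$,
$$-I_3\leq\kappa L^{-\nu}\int_{|z|\geq\theta r}\Lambda^{q-1}\dmu
\leq\kappa L^{-\nu}\theta^{-sq}N^{q-1}r^{-sq}.$$

Together, the three estimates give
$$\mathcal{B}\geq
\bigl(3c_1-\kappa\theta^{q(1-s)}-\kappa L^{-\nu}\theta^{-sq}\bigr)
N^{q-1}r^{-sq}.$$
Choose first $\theta$ small and then $L$ large, so that the first factor
is at least $c_1$. The lemma follows, because
$N^{q-1}r^{-sq}\geq L^{q-1}r^{-s}\geq L^{q-1}$ by \eqref{size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-holder}]
Fix $L$ so large that Lemmas~\ref{L-A} and~\ref{L-B} apply and
$c_1L^{q-1}>2M$. This choice does not depend on $\eps$ or $x_1$, and it
contradicts \eqref{AB}. Therefore $\Phi\leq L\eps^s$ on $K\times K$.
Taking $x=x_1$, we obtain
$$|v_\eps(x_1)-v_\eps(y)|\leq L|x_1-y|^s+L\eps^s$$
for $y\in K$. For $y\in B_{2R}\setminus K$ the same bound holds because
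$LR^s\geq2M$. Since $T$ is $1$-Lipschitz, $T(v_\eps)$ also satisfies this
bound for all $x_1,y\in B_{2R}$. We now let $\eps\to0$ and use
Lemma~\ref{L-approx}(ii).
\end{proof}

\section{Local $C^{1,\alpha}$ regularity}\label{S-alpha}

It remains to read \eqref{weakR} as a local equation. For $x\in B_R$,
define
\begin{equation}\label{G}
G(x)=\frac12\int_0^1\!\int_{|z|<R}
J_q\bigl(u(x+(1-t)z)-u(x-tz)\bigr)\,z\dmu\dt.
\end{equation}
This field adds up the interactions along the short segments through $x$.

\begin{lem}\label{L-flux}
The integral \eqref{G} converges absolutely,
$\norm{G}_{C^{0,s\nu}(B_R)}\leq\kappa$, and
\begin{equation}\label{local}
-\Div\bigl(|\grad u|^{p-2}\grad u+G\bigr)=g\quad\text{weakly in }B_R.
\end{equation}
\end{lem}

\begin{proof}
For fixed $t$ and $z$, let $U(x)=u(x+(1-t)z)-u(x-tz)$. Both arguments lie
in $B_{2R}$ when $x\in B_R$. By Theorem~\ref{T-holder},
$$|U(x)|\leq L|z|^s\quad\text{and}\quad|U(x)-U(x')|\leq2L|x-x'|^s
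\quad\text{for }x,x'\in B_R.$$
The first bound gives absolute convergence, with
$|G|\leq\kappa\int_{|z|<R}|z|^{1-s-n}\dz\leq\kappa$. The two bounds and
\eqref{J} give
$$|G(x)-G(x')|\leq\kappa|x-x'|^{s\nu}\int_{|z|<R}|z|^{s(q-1-\nu)+1}\dmu
=\kappa|x-x'|^{s\nu}\int_{|z|<R}|z|^{1-s-s\nu-n}\dz.$$
The last integral is finite, since $s\nu<1-s$.

Now let $w\in C_c^\infty(B_R)$. In \eqref{weakR} we insert
$$w(x+z)-w(x)=\int_0^1z\cdot\grad w(x+tz)\dt$$
and, for fixed $t$ and $z$, replace $x$ by $x-tz$. The nonlocal term
becomes $\int_{B_R}G\cdot\grad w\dx$. Fubini's theorem applies by the
uniform absolute convergence just proved. This gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
By Theorem~\ref{T-bdd}, it suffices to treat a locally bounded weak
solution $u$. Let $\Omega_0\Subset\Omega$,
$R=\min\{1,\dist(\Omega_0,\partial\Omega)/7\}$ and $x_0\in\Omega_0$. The
number $M$ in \eqref{M} can be chosen independently of $x_0$. By
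Lemma~\ref{L-flux}, Theorem~\ref{T-local}(i) applies to \eqref{local}
with $\sigma=s\nu$. It gives
$$\norm{u}_{C^{1,\alpha}(B_{R/2}(x_0))}\leq\kappa,\qquad
\alpha=\alpha(n,p,q,s).$$
This bounds $u$ and $\grad u$ on $\Omega_0$, as well as the H\"older
quotient of $\grad u$ for pairs of points at distance less than $R/2$.
For the remaining pairs we use the bound on $|\grad u|$. Hence
$\norm{u}_{C^{1,\alpha}(\Omega_0)}\leq\kappa$. Finally, $\kappa$ depends
only on $n,p,q,s,R,M$, and $M$ is controlled by $\data$ and $R$.
\end{proof}

\end{document}
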